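\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title[Type I radial vorticity]{On axially symmetric Navier-Stokes flows with type I radial vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a solution $v=v_re_r+v_\theta e_\theta+v_3e_3$ of the axially symmetric Navier-Stokes equations with smooth, rapidly decaying initial value. We prove that $v$ does not blow up at time $T$ if the single vorticity component $\omega_r=-\p_3v_\theta$ obeys the type I bound $\|\omega_r(t)\|_{L^p}\le K(T-t)^{-1+\frac{3}{2p}}$ for some $p\in(2,\infty)$ and some $K$, however large. It is enough to bound the positive part of $\p_3|v_\theta|$. Weighted versions and the corresponding Serrin criterion also hold. No rate is assumed for any velocity component, and no modulus of continuity in $r$ is assumed for $rv_\theta$. As a consequence, a vortex whose axial length scale exceeds $\sqrt{T-t}$ by a power cannot collapse onto the axis at any power rate, type II rates included.
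\end{abstract}
\maketitle

\section{Statement of result}

This paper gives a criterion that excludes a class of type II singularities for the Navier-Stokes equations
\begin{equation}\label{nse}
\p_tv+(v\cdot\nabla)v+\nabla P=\Delta v,\qquad \operatorname{div}v=0,\qquad v(\cdot,0)=v_0,
\end{equation}
in $\R^3$ under axial symmetry (ASNS). Put $r=\sqrt{x_1^2+x_2^2}$ and $z=x_3$. Axial symmetry means that the components of $v=v_re_r+v_\theta e_\theta+v_3e_3$ in the cylindrical frame are functions of $(r,z,t)$. The components of the vorticity are
\[
\omega_r=-\p_zv_\theta,\qquad \omega_\theta=\p_zv_r-\p_rv_3,\qquad \omega_3=r^{-1}\p_r(rv_\theta).
\]
With $b=v_re_r+v_3e_3$, the functions $\Gamma=rv_\theta$ and $\Omega=\omega_\theta/r$ solve
\begin{align}
\p_t\Gamma+b\cdot\nabla\Gamma&=\Big(\p_r^2-\frac1r\p_r+\p_z^2\Big)\Gamma,\label{eqgam}\\
\p_t\Omega+b\cdot\nabla\Omega&=\Big(\p_r^2+\frac3r\p_r+\p_z^2\Big)\Omega+S,\qquad S=\frac{\p_z(\Gamma^2)}{r^4}.\label{eqom}
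\end{align}
The first equation gives $|\Gamma|\le\|\Gamma(\cdot,0)\|_\infty$. When $\Gamma=0$, the second leads to the global regularity theorem of Ladyzhenskaya \cite{La} and Ukhovskii-Yudovich \cite{UY}. With swirl, the regularity problem is open.

One group of known results restricts the rate at which the velocity may grow. Chen, Strain, Tsai and Yau \cite{CSTY1,CSTY2} and Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS} excluded type I singularities, such as those with $|v|\le C/\sqrt{T-t}$. Q.~S. Zhang \cite{Z1} found that the partial type I bound $v_r\ge-C/\sqrt{T-t}$ suffices. Shahmurov \cite{Sh} relaxed this by a factor of order $(\ln|\ln(T-t)|)^{1/2}$, reaching the Petrovskii threshold of the one dimensional comparison problem. Constantin, Ignatova and Vicol \cite{CIV} exclude certain type II scenarios under hypotheses adapted to the Euler scaling.

A second group asks for a modulus of continuity of $\Gamma$ at the axis. A H\"older modulus is enough by Chen, Fang and Zhang \cite{CFZ}. So is $|\ln r|^{-n}$, where the exponent $n$ was lowered from $2$ in \cite{LZ} through \cite{We,Pa} to any $n>1/4$ by Li, Liu and Zhang \cite{LLZ}. There are also Serrin criteria on a single component, for instance on $v_r$ \cite{NP}, on $\omega_\theta$ \cite{CL}, and on $v_\theta$, $v_3$ or $\omega_3$ \cite{CFZ}. We know of none on $\omega_r$ alone. This component does not see a columnar vortex, no matter how thin, so a bound on it places no evident limit on the concentration of swirl.

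Our main result is that $\omega_r$ nevertheless controls regularity, even under a one sided type I bound of arbitrary size. We write $f^\pm=\max\{\pm f,0\}$. Note that $(\p_z|v_\theta|)^+\le|\omega_r|$.

\begin{theorem}\label{thmain}
Let $v$ be a Leray-Hopf solution of \eqref{nse} whose initial value is an axially symmetric Schwartz field, and let $T>0$. Let
\[
1<p<\infty,\qquad -\frac3p<d<1-\frac2p,\qquad \gamma=1-\frac d2-\frac3{2p},
\]
and put $h(t)=\|r^d(\p_z|v_\theta|)^+(\cdot,t)\|_{L^p(\R^3)}$. Suppose that either

(a). $h(t)\le K(T-t)^{-\gamma}$ for some constant $K$ and almost all $t\in(0,T)$; or

(b). $d>-1$ and $h\in L^{1/\gamma}(0,T)$.

\noindent Then $v$ is smooth and bounded on $\R^3\times[0,T]$.
\end{theorem}

Both conditions are scaling invariant. The unweighted case $d=0$ is allowed for $2<p<\infty$, and there (b) contains the Serrin criterion $\omega_r\in L^l_tL^p_x$, $2/l+3/p=2$. The choice $p=2$, $d=-1$ shows that $J=\omega_r/r$ satisfies $\limsup_{t\to T}(T-t)^{3/4}\|J(t)\|_2=\infty$ at a first singular time. Here are two pointwise forms of the result.

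\begin{corollary}\label{cor}
Let $v$ be a Leray-Hopf solution with an axially symmetric Schwartz initial value. Then $v$ is smooth and bounded on $\R^3\times[0,T]$ if, for some $K>0$ and $\e\in(0,1]$, one of the following holds on $\R^3\times(0,T)$:
\begin{equation}\label{pw}
\p_z|v_\theta|\le\frac{K}{T-t}\Big(1+\frac{|x|}{\sqrt{T-t}}\Big)^{-\e}
\qquad\text{or}\qquad
\p_z|\Gamma|\le\frac{K\,r^\e}{\sqrt{T-t}}.
\end{equation}
\end{corollary}

To see what this says about type II singularities, take a vortex with core radius $\ell_r(t)$ and axial length scale $\ell_z(t)$, in the weak sense that
\[
|\p_z\Gamma|\le\frac{C}{\ell_z}\min\Big\{1,\frac r{\ell_r}\Big\},\qquad
\ell_z\ge(T-t)^{\frac12-\eta},\qquad \ell_r\ge(T-t)^N,
\]
where $\eta\in(0,1/2)$ is small and $N\ge1$ is large. The second condition in \eqref{pw} holds with $\e=\eta/N$, so there is no blow up. This scenario allows $\Gamma$ to be of order one at $r=\ell_r\ll\sqrt{T-t}$. The velocity would then exceed the type I rate by a power and $\Gamma$ would have no modulus of continuity. Nothing is assumed about $b$. For related elongated scenarios without symmetry, see \cite{Z2}.

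The proof is organized around the function
\begin{equation}\label{defm}
m(t)=\int_{\R^3}|S(x,t)|\,dx .
\end{equation}
Since $\int|\Omega|\,dx=2\pi\iint|\omega_\theta|\,dr\,dz$, this is the rate at which the swirl creates meridional circulation. The circulation drives an inflow, the inflow concentrates $\Gamma$ near the axis, and concentrated swirl creates more circulation. Normally such a loop of estimates closes only for small $K$. The key point is that here it is \emph{sublinear}: schematically $m^q\le CK^q(1+m^s)$ with $s<q$. Hence, for every $K$, the circulation created while $T-t$ is halved stays bounded. This gives a critical bound on the inflow, and a barrier then shows that $\Gamma$ is H\"older continuous at the axis.

Several tools are taken from earlier work. The barrier in Lemma \ref{lebar} is a local version of the comparison argument of \cite{Z1}, with a hypothesis on sliding time intervals as in \cite{Sh}. The use of $\|\Omega\|_1$ together with Nash's method comes from the swirl free theory of Feng and \v Sver\'ak \cite{FS} and Gallay and \v Sver\'ak \cite{GS}. Norms on vertical lines are used for derivatives of $v_r/r$ in \cite{Pa,LLZ}, and $L^s$ estimates for $r^{-\mu}\Gamma$ appear in \cite{RZ,Sh}.

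The theorem is conditional and does not settle the regularity problem for ASNS. We also do not reach the endpoint $\e=0$ in \eqref{pw}, where the loop becomes linear.

\section{Proof of Theorem \ref{thmain}}

By weak-strong uniqueness, $v$ is the axially symmetric strong solution up to its first singular time. Since $0<\gamma<1$, each hypothesis is preserved when $T$ is decreased. So we may assume that $v\in C([0,T);H^n)$ for all $n$, and we must continue $v$ past $T$. By scaling we take $T=1$. Functions of time are extended by zero outside $[0,1)$.

We shall use the following result of Wei \cite[Corollary 1.1]{We}: \emph{an axially symmetric strong solution on $[0,T)$ with $v_0\in H^2$ and $\Gamma(\cdot,0)\in L^\infty$ continues past $T$ if, for some $r_0\in(0,1/2)$, one has $|\Gamma|\le|\ln r|^{-3/2}$ for $r\le r_0$ and $t<T$.}

On compact subintervals of $[0,1)$ the vorticity solves a linear parabolic system whose coefficients are bounded with all derivatives. It therefore stays in the Schwartz class. The quotients $\Omega$, $J$, $F=v_\theta/r$ and $W=v_r/r$ are smooth and even in $r$, see \cite{LW}. So $\Omega$ and $J$ are Schwartz functions. The same holds for $F$, because $\p_zF=-J$ and $F\to0$ as $z\to\pm\infty$, and hence for $\Gamma=r^2F$ and $S=\p_z(F^2)$. In particular $m$ is continuous on $[0,1)$.

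Spatial integrals and norms are over $\R^3$ unless stated otherwise. For a function of $(r,z)$ we put
\[
[f]_s=\sup_{r>0}\|f(r,\cdot)\|_{L^s(\R)}.
\]

We begin with the bound on the inflow that the rest of the proof aims at.

\begin{lemma}\label{lebar}
Let $g(t)=\|\sqrt r\,W(\cdot,t)\|_\infty$. Suppose that
\begin{equation}\label{morrey}
\int_{t_1-\rho}^{t_1}g\,dt\le K_1\rho^{1/4}\qquad\text{whenever }0<\rho\le t_1<1 .
\end{equation}
Then $|\Gamma|\le Cr^\delta$ on $\R^3\times[0,1)$ for some $C,\delta>0$, and $v$ continues past $t=1$.
\end{lemma}

\begin{proof}
Fix $t_1\in[1/2,1)$. For $R\le1/2$ let $O(R)$ be the supremum of $|\Gamma|$ over $r\le R$, $z\in\R$, $t_1-R^2\le t\le t_1$. We claim that
\begin{equation}\label{osc}
O(\kappa R)\le(1-\eta)O(R),
\end{equation}
with $\kappa\in(0,1/2)$ and $\eta\in(0,1)$ depending only on $K_1$.

Condition \eqref{morrey} is scaling invariant and \eqref{eqgam} is linear in $\Gamma$. So we may take $R=1$ and $O(1)=1$, and shift time so that $t_1=2\kappa^2$. For $r\le1$ we have $v_r\ge-g$, and $A(t)=\int_0^tg\le2K_1\sqrt\kappa$ on $[0,t_1]$. With $\erfc y=\frac2{\sqrt\pi}\int_y^\infty e^{-\xi^2}d\xi$, put
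\[
\Lambda(r,t)=1-\erfc\Big(\frac{r+A(t)}{2\sqrt t}\Big)+\erfc\Big(\frac1{3\kappa}\Big).
\]
Then $\Lambda>0$, $\p_r\Lambda>0$ and $\p_t\Lambda=\p_r^2\Lambda+g\,\p_r\Lambda$. Therefore
\[
\p_t\Lambda+v_r\p_r\Lambda-\p_r^2\Lambda+\frac1r\p_r\Lambda=\Big(g+v_r+\frac1r\Big)\p_r\Lambda\ge0,\qquad 0<r\le1 .
\]
We have $\Lambda\ge1$ at $r=1$ for $t\le t_1$, and also in the limit $t\downarrow0$ for $r>0$. Moreover $\Gamma\to0$ uniformly as $r\to0$ or $|z|\to\infty$. The maximum principle gives $|\Gamma|\le\Lambda$. For $r\le\kappa$ and $\kappa^2\le t\le2\kappa^2$ this yields \eqref{osc} with
\[
\eta=\erfc\Big(\frac12+\frac{K_1}{\sqrt\kappa}\Big)-\erfc\Big(\frac1{3\kappa}\Big),
\]
which is positive for small $\kappa$.

Iterating \eqref{osc} proves $|\Gamma|\le Cr^\delta$ for $t\ge1/2$, with some $\delta\in(0,1)$. For $t\le1/2$ we have $|\Gamma|\le C\min\{r^2,1\}$. Wei's criterion now applies.
\end{proof}

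The elliptic operator in \eqref{eqom} is the Laplacian $\Delta_5$ of $\R^4\times\R$, acting on functions that are radial in $\R^4$. The $e_r$ component of $\Delta v=-\operatorname{curl}\omega$ reads $\Delta_5W=\p_z\Omega$. Since $W$ vanishes at infinity,
\[
W=B\Omega,\qquad\text{where}\qquad Bf=-\frac1{8\pi^2}\,\p_z\big(|\cdot|^{-3}*_{\R^5}f\big).
\]

\begin{lemma}\label{lebs}
For every axially symmetric Schwartz function $f$,
\begin{gather}
\|Bf\|_\infty\le C\|f\|_1^{1/3}\|f\|_\infty^{2/3},\qquad
\|\sqrt r\,Bf\|_\infty\le C\|f\|_1^{1/2}\|f\|_\infty^{1/2},\label{bs1}\\
[Bf]_s^s\le C_s\|f\|_s^{2s-2}\|\p_zf\|_s^{2-s},\qquad 1<s<2.\label{bs2}
\end{gather}
\end{lemma}

\begin{proof}
Let $d_\pm=((r\pm r')^2+(z-z')^2)^{1/2}$. The kernel of $B$ is bounded by $C|\cdot|^{-4}$, and
\[
\int_0^\pi\frac{\sin^2\varphi\,d\varphi}{(d_-^2+4rr'\sin^2(\varphi/2))^2}=\frac{2\pi}{d_-d_+(d_-+d_+)^2}.
\]
Integrating over spheres in $\R^4$ and using $r'\le d_+$, we obtain
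\begin{equation}\label{ker}
|Bf(r,z)|\le C\iint\frac{|f(r',z')|}{d_-d_+}\,r'dr'dz'.
\end{equation}
Split this integral at $d_-=\rho$. Since $d_+\ge\max\{r,r',d_-\}$,
\[
|Bf(r,z)|\le C\rho\|f\|_\infty+\frac{C\|f\|_1}{\rho\max\{r,\rho\}} .
\]
Optimizing in $\rho$ gives both bounds in \eqref{bs1}.

For \eqref{bs2}, write $f=f_1+f_2$ with $f_1=f\mathbf 1_{\{r<1\}}$. In $Bf_1$ we let $\p_z$ fall on $f_1$. The integral of $|\cdot|^{-3}$ along the vertical line through $y\in\R^4$ is $2|y|^{-2}$. If $|y|=r$, the mean of $|y-y'|^{-2}$ over $|y'|=r'$ is $\max\{r,r'\}^{-2}$. So the inequalities of Minkowski and Young give
\[
[Bf_1]_s\le C\int_0^1\|\p_zf(r',\cdot)\|_{L^s(\R)}\,r'dr'\le C\|\p_zf\|_s .
\]

Let $s'=s/(s-1)>2$ and $\e=1/(2s')$. By H\"older's inequality, $\int(d_-d_+)^{-1}dz\le C|r-r'|^{-\e}(r+r')^{\e-1}$. Hence \eqref{ker} implies
\begin{align*}
\|Bf_2(r,\cdot)\|_{L^s(\R)}&\le C\int_1^\infty|r-r'|^{-\e}(r')^{\e-1}\|f(r',\cdot)\|_{L^s(\R)}\,r'dr'\\
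&\le C\|f\|_s\Big(\int_1^\infty|r-r'|^{-1/2}(r')^{3/2-s'}dr'\Big)^{1/s'} .
\end{align*}
The last integral is bounded uniformly in $r$ because $s'>2$. Thus $[Bf]_s\le C(\|f\|_s+\|\p_zf\|_s)$. Applying this to $f(\ell\,\cdot)$ gives
\[
[Bf]_s\le C\big(\ell^{1-2/s}\|f\|_s+\ell^{2-2/s}\|\p_zf\|_s\big),
\]
and we choose $\ell=\|f\|_s/\|\p_zf\|_s$.
\end{proof}

Let $\mathcal P(t,\sigma)$, $0\le\sigma\le t<1$, be the solution operator of
\begin{equation}\label{lin}
\p_tf+b\cdot\nabla f=\Delta_5f .
\end{equation}
On compact subintervals of $[0,1)$ this is a parabolic equation in $\R^5$ whose drift is bounded with all derivatives. So $\mathcal P$ preserves the class of axially symmetric Schwartz functions. The next lemma measures the inflow that a given amount of circulation can produce. Its constants do not depend on $b$.

\begin{lemma}\label{lelin}
Let $1<s<\infty$, $\alpha=1-\frac1{2s}$ and $f(t)=\mathcal P(t,\sigma)f_0$, where $f_0$ is an axially symmetric Schwartz function.

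(a). If $\|f_0\|_1+\|f_0\|_\infty\le1$, then
\[
\sup_{t\ge\sigma}\|\sqrt r\,Bf(t)\|_\infty\le C,\qquad \int_\sigma^{\sigma+1}[Bf(t)]_s^{2s}dt\le C_s .
\]

(b). If $\|f_0\|_1\le1$, then for all $t>\sigma$ and $\rho>0$,
\[
\|\sqrt r\,Bf(t)\|_\infty\le C(t-\sigma)^{-3/4},\qquad
\int_{\sigma+\rho}^{\sigma+2\rho}[Bf(t)]_s^{2s}dt\le C_s\,\rho^{1-2s\alpha}.
\]
\end{lemma}

\begin{proof}
Let $\Phi\ge0$ be smooth and convex with $\Phi(0)=0$. Since $b$ is divergence free in $\R^3$ and $\Delta_5=\Delta+\frac2r\p_r$,
\begin{equation}\label{conv}
\frac d{dt}\int\Phi(f)\,dx+\int\Phi''(f)|\nabla f|^2dx=-4\pi\int_\R\Phi(f(0,z,t))\,dz\le0 .
\end{equation}
So every norm $\|f(t)\|_n$, $1\le n\le\infty$, is nonincreasing. The first bound in (a) follows from \eqref{bs1}.

Put $s_0=\min\{s,3/2\}$. Take $\Phi(f)=(f^2+\e^2)^{s_0/2}-\e^{s_0}$ in \eqref{conv} and let $\e\to0$. Together with H\"older's inequality this gives
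\[
\int_\sigma^{\sigma+1}\|\nabla f\|_{s_0}^2dt\le\int_\sigma^{\sigma+1}\|f\|_{s_0}^{2-s_0}\int_{\{f\ne0\}}|f|^{s_0-2}|\nabla f|^2dx\,dt\le C_s .
\]
By Lemma \ref{lebs},
\[
[Bf]_s^{2s}\le\|Bf\|_\infty^{2s-2s_0}[Bf]_{s_0}^{2s_0}\le C_s\|\nabla f\|_{s_0}^{4-2s_0}\le C_s\big(1+\|\nabla f\|_{s_0}^2\big).
\]
This proves (a).

Nash's iteration \cite{Na}, carried out for \eqref{lin} in \cite{FS}, uses only \eqref{conv} and Nash's inequality in $\R^3$. It gives
\[
\|f(t)\|_\infty\le C(t-\sigma)^{-3/2}\|f_0\|_1
\]
with an absolute constant. With \eqref{bs1} this is the first bound in (b).

For the second, let $\tilde f(x,t)=\rho^{3/2}f(\sqrt\rho\,x,\sigma+\rho t)$. It solves \eqref{lin} with another divergence free drift, and $\|\tilde f(1)\|_1+\|\tilde f(1)\|_\infty\le C$. Also $[B\tilde f(t)]_s=\rho^\alpha[Bf(\sigma+\rho t)]_s$. The proof of (a), applied to $\tilde f$ from time $1$ on, gives the claim.
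\end{proof}

The last lemma bounds the concentration of swirl in terms of the inflow. It is the source of the sublinearity, since the power $s$ on the right may be taken close to $\beta/2-1$.

\begin{lemma}\label{lesw}
Let $s>1$ and $2s<\beta<2s+2$. There is a constant $C$, depending only on $s$, $\beta$ and $v_0$, such that for $0\le t<1$,
\begin{equation}\label{sw}
\int\frac{|\Gamma(x,t)|^s}{r^\beta}\,dx\le C+C\int_0^t(t-\sigma)^{s-\beta/2}\,[W(\sigma)]_s^s\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
For $\e\in(0,1/2)$ put
\[
\mu=2-\e,\qquad \nu=\mu-\e,\qquad a=(s-2)\mu+2 .
\]
Then $a+2\nu=2s+2-(s+2)\e$, and $a\to2s-2$ as $\e\to0$. So we can fix $\e$ such that
\begin{equation}\label{expo}
0<a<2s<\beta<a+2\nu<2s+2 .
\end{equation}

By \eqref{eqgam} and the convexity of $|\cdot|^s$, the function $Z=|r^{-\mu}\Gamma|^s$ satisfies, in the weak sense on $\{r>0\}$,
\begin{equation}\label{eqz}
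\p_tZ+b\cdot\nabla Z\le\Big(\p_r^2+\frac{2\mu-1}r\p_r+\p_z^2\Big)Z-s\mu\Big(\frac\e{r^2}+W\Big)Z .
\end{equation}
Fix $t_1<1$ and $\rho>0$. For $t\le t_1$ let $y=t_1-t+\rho$ and $G=y^{-\nu}e^{-r^2/(4y)}$. Then
\[
\Big(\p_t+\p_r^2+\frac{2\mu-1}r\p_r\Big)G=-\frac\e y\,G .
\]
Multiply \eqref{eqz} by $r^{2\mu-2}G$ and integrate over $\R^3$. There are no terms from the axis, since $Z=r^{s\e}|F|^s$ and $\mu>1$. Using $Zr^{2\mu-2}=|\Gamma|^sr^{-a}$, $\operatorname{div}b=0$ and $s\mu\ge1$, we find
\[
\frac d{dt}\int|\Gamma|^sr^{-a}G\,dx\le-\int\Big(\frac\e{r^2}+\frac\e y+\Big(a+\frac{r^2}{2y}\Big)W\Big)|\Gamma|^sr^{-a}G\,dx .
\]
By Young's inequality,
\[
\Big(a+\frac{r^2}{2y}\Big)W^-\le(a+1)\Big(\frac1{r^2}+\frac1y\Big)r^2W^-\le\Big(\frac1{r^2}+\frac1y\Big)\big(\e+Cr^{2s}|W|^s\big).
\]
The terms with $\e$ cancel, and in the remaining term we use that $\Gamma$ is bounded. Since $a<2s$,
\begin{align*}
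\frac d{dt}\int|\Gamma|^sr^{-a}G\,dx&\le C[W]_s^s\int_0^\infty\Big(\frac1{r^2}+\frac1y\Big)r^{2s-a}G\,r\,dr\\
&=C\,y^{s-a/2-\nu}[W]_s^s .
\end{align*}

At $t=0$ we have $\Gamma=r^2F(\cdot,0)$ with a Schwartz function $F(\cdot,0)$. So, by \eqref{expo}, the initial value of the integral on the left is at most $Cy^{-\nu}\min\{y^{s+1-a/2},1\}\le C(1+\rho)^{-\nu}$. Therefore
\begin{multline*}
\rho^{-\nu}\int|\Gamma(x,t_1)|^sr^{-a}e^{-r^2/(4\rho)}dx\\
\le C(1+\rho)^{-\nu}+C\int_0^{t_1}(t_1-\sigma+\rho)^{s-a/2-\nu}[W(\sigma)]_s^s\,d\sigma .
\end{multline*}
Multiply by $\rho^{\nu-(\beta-a)/2-1}$ and integrate over $0<\rho<\infty$. All three integrals in $\rho$ converge by \eqref{expo}. They are positive constant multiples of $r^{a-\beta}$, of $1$ and of $(t_1-\sigma)^{s-\beta/2}$ respectively. This is \eqref{sw}.
\end{proof}

We can now close the loop.

\begin{proof}[Proof of Theorem \ref{thmain}]
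{\it Step 1.} We show that $v$ continues past $t=1$ provided
\begin{equation}\label{window}
M_0=\sup_{0<\tau_1\le1}\int_{1-2\tau_1}^{1-\tau_1}m(t)\,dt<\infty .
\end{equation}

Duhamel's formula for \eqref{eqom} gives
\begin{equation}\label{duh}
W(t)=B\mathcal P(t,0)\Omega(0)+\int_0^tB\mathcal P(t,\sigma)S(\sigma)\,d\sigma .
\end{equation}
By Lemma \ref{lelin}, $g(t)\le C+C\int_0^t(t-\sigma)^{-3/4}m(\sigma)\,d\sigma$. Put $\chi(y)=\min\{y^{1/4},y^{-3/4}\}$. For $0<\rho\le t_1<1$, Fubini's theorem yields
\[
\int_{t_1-\rho}^{t_1}g\,dt\le C\rho+C\rho^{1/4}\int_0^{t_1}\chi\Big(\frac{t_1-\sigma}\rho\Big)m(\sigma)\,d\sigma .
\]
Let $\tau_1=1-t_1$ and $I_j=\{\sigma:2^j\tau_1\le1-\sigma<2^{j+1}\tau_1\}$ for $j\ge0$. The integral of $m$ over each $I_j$ is at most $M_0$. On $I_0$ we use $\chi\le1$. On $I_j$ with $j\ge1$, the difference $t_1-\sigma$ is comparable to $2^j\tau_1$. The sum $\sum_j\chi(2^j\tau_1/\rho)$ is bounded by an absolute constant. So \eqref{morrey} holds with $K_1=C(1+M_0)$, and Lemma \ref{lebar} applies.

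\medskip
{\it Step 2.} We derive a closed system of inequalities for $m$.

Let $q=p/(p-1)$ and $\beta=(3+d)q$. The conditions on $d$ and the definition of $\gamma$ become
\begin{equation}\label{beta}
3<\beta<2q+2,\qquad (1-\gamma)q=\frac{\beta-3}2 .
\end{equation}
On each vertical line $\int\p_z(\Gamma^2)\,dz=0$, so the positive and negative parts of $S$ have the same integral. Hence
\begin{equation}\label{one}
m=4\int\frac{|\Gamma|}{r^3}(\p_z|v_\theta|)^+dx\le4\,h\,D^{1/q},\qquad D(t)=\int\frac{|\Gamma|^q}{r^\beta}\,dx .
\end{equation}

Let $s$ satisfy $1<s\le q$ and $2s<\beta<2s+2$; it will be chosen in the next steps. Put $w(t)=[W(t)]_s$ and $\alpha=1-\frac1{2s}$. As $|\Gamma|^q\le C|\Gamma|^s$, Lemma \ref{lesw} gives
\begin{equation}\label{two}
D(t)\le C+C\int_0^t(t-\sigma)^{s-\beta/2}w(\sigma)^s\,d\sigma .
\end{equation}
For $0\le\sigma<t<1$ with $m(\sigma)\neq0$, define
\[
k(t,\sigma)=\frac{(t-\sigma)^\alpha\,[B\mathcal P(t,\sigma)S(\sigma)]_s}{m(\sigma)},
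\]
and set $k=0$ otherwise. By \eqref{duh},
\begin{equation}\label{three}
w\le w_0+\K m,\qquad \K f(t)=\int_0^t(t-\sigma)^{-\alpha}k(t,\sigma)f(\sigma)\,d\sigma ,
\end{equation}
where $w_0(t)=[B\mathcal P(t,0)\Omega(0)]_s$. Lemma \ref{lelin} tells us that
\begin{equation}\label{four}
\int_0^1w_0^{2s}dt\le C,\qquad \int_{\sigma+\rho}^{\sigma+2\rho}k(t,\sigma)^{2s}dt\le C\rho\quad\text{for all }\sigma,\rho .
\end{equation}
Below, $t_1<1$ is arbitrary and no constant depends on it.

\medskip
{\it Step 3.} We prove \eqref{window} under assumption (a).

By \eqref{beta} we can choose $s$ and then $\lambda$ with
\[
\max\Big\{1,\frac\beta2-1\Big\}<s<\min\Big\{q,\frac\beta2\Big\},\qquad
0<\lambda<\min\Big\{\frac{\beta-3}2,\frac{s-1}{2s}\Big\}.
\]
Write $\tau=1-t$ and $M(t)=\tau\,m(t)$. From (a), \eqref{beta} and \eqref{one} we get $M^q\le(4K)^q\tau^{(\beta-3)/2}D$. Both exponents in the Beta integral
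\[
\int_\sigma^1\tau^{(\beta-5)/2-\lambda}(t-\sigma)^{s-\beta/2}dt=C(1-\sigma)^{\alpha s-1-\lambda}
\]
exceed $-1$. So \eqref{two} and Fubini's theorem give
\begin{equation}\label{five}
\int_0^{t_1}M^q\tau^{-1-\lambda}dt\le C+C\int_0^{t_1}w^s\tau^{\alpha s-1-\lambda}dt .
\end{equation}
We insert \eqref{three}. The contribution of $w_0$ is bounded by \eqref{four} and the Cauchy-Schwarz inequality, because $\alpha s-1-\lambda=s-\frac32-\lambda>-\frac12$.

For the other term, note that $\int_0^t(t-\sigma)^{-\alpha}(1-\sigma)^{-1}d\sigma\le C\tau^{-\alpha}$. By Jensen's inequality,
\[
(\K m)^s(t)\le C\tau^{-\alpha(s-1)}\int_0^t(t-\sigma)^{-\alpha}k(t,\sigma)^s\,\frac{M(\sigma)^s}{1-\sigma}\,d\sigma .
\]
We claim that
\begin{equation}\label{six}
\int_\sigma^1\tau^{\alpha-1-\lambda}(t-\sigma)^{-\alpha}k(t,\sigma)^s\,dt\le C(1-\sigma)^{-\lambda}.
\end{equation}
On the first half of $(\sigma,1)$, $\tau$ is comparable to $1-\sigma$. By \eqref{four}, the integral of $(t-\sigma)^{-\alpha}k^s$ over $\rho\le t-\sigma\le2\rho$ is at most $C\rho^{1-\alpha}$, and we sum over dyadic $\rho\le1-\sigma$. On the second half, $t-\sigma$ is comparable to $1-\sigma$. There we use \eqref{four} and the Cauchy-Schwarz inequality, which is possible since $2(1-\alpha+\lambda)=\frac1s+2\lambda<1$. This proves \eqref{six}.

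By Fubini's theorem once more, \eqref{five} becomes
\[
\int_0^{t_1}M^q\tau^{-1-\lambda}dt\le C+C\int_0^{t_1}M^s\tau^{-1-\lambda}dt .
\]
Since $s<q$, we have $CM^s\le\frac12M^q+C'$, whatever the size of $K$. The left side is finite, so
\[
\int_0^{t_1}M^q\tau^{-1-\lambda}dt\le C(1-t_1)^{-\lambda}.
\]
Take $t_1=1-\tau_1$ and keep only the times with $\tau_1\le\tau\le2\tau_1$. We obtain $\int_{1-2\tau_1}^{1-\tau_1}M^q\,dt/\tau\le C$. As $m\,dt=M\,dt/\tau$, H\"older's inequality gives \eqref{window}.

\medskip
{\it Step 4.} We prove \eqref{window} under assumption (b).

Now $d>-1$ means $\beta>2q$, so we may take $s=q$. By \eqref{beta}, the number $\vartheta=1+q-\beta/2\in(0,1)$ equals $\gamma q-\frac12$. Since $\gamma<1<q$ and $\gamma q<\frac32$, there is $l_1$ with
\[
\max\{1,\gamma q\}<\frac q{l_1}<\min\Big\{q,\frac32\Big\}.
\]
Define $l_2$ and $l_3$ by
\[
\frac1{l_2}=\frac1{l_1}-\frac1{2q},\qquad \frac1{l_3}=\frac1{l_1}-\gamma .
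\]
Then $1<l_1<q$, $l_1<l_2<2q$, and $0<q/l_3=q/l_2-\vartheta<q/l_2<1$.

We first check that $\K$ is bounded from $L^{l_1}$ to $L^{l_2}$, by the summation argument of Bourgain \cite{Bo}. For dyadic $\rho$ let $\K_\rho$ be the part of $\K$ with $\rho\le t-\sigma<2\rho$, and let $l_1\le l\le2q$. If $f$ is supported in an interval of length $\rho$, then Minkowski's inequality and \eqref{four} give
\[
\|\K_\rho f\|_{l}\le C\rho^{1/l-\alpha}\|f\|_1\le C\rho^{1/l-1/l_2}\|f\|_{l_1}.
\]
The final bound extends to all $f$. Indeed, if $f$ is cut into such pieces, the supports of their images have bounded overlap, and $l\ge l_1$.

Let $\|f\|_{l_1}=1$ and $y>0$. Sum over $\rho\le y^{-l_2}$ with $l=l_1$, and over $\rho>y^{-l_2}$ with $l=2q$. Chebyshev's inequality then gives $|\{|\K f|>y\}|\le Cy^{-l_2}$. This weak type bound holds for every $l_1\in(1,q)$ with the corresponding $l_2$. So the Marcinkiewicz theorem gives the strong bound.

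Consequently $\|w\|_{L^{l_2}(0,t_1)}\le C+C\|m\|_{L^{l_1}(0,t_1)}$. The integral in \eqref{two} is a fractional integral of $w^q$ of order $\vartheta$. By the Hardy-Littlewood-Sobolev inequality,
\[
\|D^{1/q}\|_{L^{l_3}(0,t_1)}\le C+C\|m\|_{L^{l_1}(0,t_1)} .
\]
For $0<t_0<t_1$, \eqref{one} and H\"older's inequality now yield
\[
\|m\|_{L^{l_1}(t_0,t_1)}\le C\|h\|_{L^{1/\gamma}(t_0,1)}\big(1+\|m\|_{L^{l_1}(0,t_1)}\big),
\]
with $C$ independent of $t_0$. Fix $t_0$ so close to $1$ that the factor in front of the bracket is at most $1/2$. Since $m$ is bounded on $[0,t_0]$, letting $t_1\to1$ shows $m\in L^{l_1}(0,1)$. This implies \eqref{window}, and Step 1 finishes the proof.
\end{proof}

It remains to deduce the pointwise criteria.

\begin{proof}[Proof of Corollary \ref{cor}]
The first bound in \eqref{pw} implies condition (a) with $d=0$ and any finite $p>3/\e$.

Assume the second bound and put $f=(\p_z|v_\theta|)^+$. Then $r^{1-\e}f\le K(T-t)^{-1/2}$ and $f\le|\nabla v|$. For $p>2$ take $d=(1-\e)(1-2/p)$, so that $0\le d<1-2/p$. We have
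\[
h(t)\le\|r^{1-\e}f\|_\infty^{1-2/p}\|f\|_2^{2/p}\le C(T-t)^{-(\frac12-\frac1p)}\|\nabla v(t)\|_2^{2/p}.
\]
The last factor belongs to $L^p(0,T)$ by the energy inequality. Hence $h\in L^l(0,T)$ for every $l<2$. As $p\to\infty$ we have $\gamma\to(1+\e)/2>1/2$, so condition (b) holds for large $p$.
\end{proof}

\end{document}
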